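\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}

\title{Critical Regularity for Extrinsic Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inauen and Menon showed that a $C^{1,\alpha}$ embedding with $\alpha>\frac12$ is isometric exactly when intrinsic and extrinsic Brownian motion agree, and they asked for the critical exponent of this equivalence. We determine it for two extrinsic constructions. For the random walk that steps along the tangent space and returns along the normal space, it is $\frac14$: the walk converges to Brownian motion whenever $\alpha>\frac14$, and every closed Riemannian manifold has a $C^{1,1/4}$ isometric embedding on which it does not. For their construction by mollification, the equivalence holds for all $C^1$ embeddings. We also disprove their conjecture that Brownian motion is an ambient semimartingale for $\alpha>\frac12$.
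\end{abstract}

\maketitle

\section{Introduction}

Brownian motion on a Riemannian manifold $(M,g)$ has two classical constructions, see \cite{hsu}. The intrinsic one uses only the metric. The extrinsic one starts from an embedding $u:M\to\R^n$ and solves the Stratonovich equation
\begin{equation}\label{eq:sde}
dZ_t=P_{Z_t}\circ dW_t\ ,
\end{equation}
where $W$ is a Brownian motion in $\R^n$ and $P_x$ is the orthogonal projection onto the tangent space of $\Sigma=u(M)$ at $x$. For smooth $u$, the two constructions agree if and only if $u$ is isometric. The embeddings produced by convex integration, however, are merely of class $C^1$ or $C^{1,\alpha}$, and for them \eqref{eq:sde} has no classical meaning.

Inauen and Menon \cite[Theorem 4]{im} extended the equivalence to $g\in C^2$ and $u\in C^{1,\alpha}$ with $\alpha>\frac12$, by solving \eqref{eq:sde} on mollifications of $\Sigma$. They posed the problem of finding the critical exponent above which a version of the equivalence holds \cite[Section 2.4]{im}. They also conjectured that the resulting process is an $\R^n$-valued semimartingale for $\alpha>\frac12$, which would give a stochastic substitute for mean curvature \cite[Conjecture 5]{im}. The exponent $\frac12$ enters their proof through the quadratic commutator estimate of \cite{cds}. It is a natural candidate for the threshold, since De Lellis and Inauen \cite{di} proved that it is critical for the agreement of the intrinsic and the extrinsic connection. We know of no earlier result on the equivalence for $\alpha\le\frac12$.

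We show that the answer depends on how \eqref{eq:sde} is interpreted, and we give it for two interpretations. Our main result concerns the standard discretization of \eqref{eq:sde}, which runs on $\Sigma$ itself: take a random tangential step, then restore the constraint by a normal displacement. For this walk the critical exponent is $\frac14$, and convergence can fail at the endpoint, see Theorem~\ref{thm:main}. For mollification no H\"older condition is needed at all, see Section~\ref{ssec:moll}. The semimartingale conjecture fails for every manifold and every $\alpha<1$, see Section~\ref{ssec:bent}. The last two statements follow quickly from classical tools, and most of the paper is devoted to the first. The threshold $\frac14$ lies strictly inside the range $\alpha<\frac13$ in which isometric immersions of surfaces into $\R^3$ are known to be locally flexible \cite{chi}.

On smooth manifolds, the invariance principle for geodesic random walks is due to J{\o}rgensen \cite{jorgensen}. Schwarz, Herrmann, Sturm and Wardetzky \cite{shsw} showed that geodesics may be replaced by any retraction that matches them to second order, and they deduced convergence of paths and of stationary measures from convergence of generators. The retraction that we use is of second order when $\Sigma$ is smooth \cite{am}, and it underlies constrained samplers such as \cite{clv,zhg}. We also argue through generators. For $\alpha<\frac12$, however, there is no second-order expansion, and the error in the generator at stepsize $\eps$ is bounded only by the divergent quantity $\eps^{2\alpha-1}$.

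The key observation is that this error is the integral of an \emph{antisymmetric} kernel, up to a remainder of order $\eps^{4\alpha-1}$. It is thus a divergence, and we remove it by the method of perturbed test functions \cite{psv}. The condition $2\alpha-1>-\frac12$ parallels the regularity required of a distributional drift in \cite{fir}. At $\alpha=\frac14$ the remainder produces a macroscopic drift, by a mechanism akin to transport by state-dependent diffusion \cite{buttiker}.

\section{Extrinsic random walks}\label{sec:walks}

Throughout, $M$ is a closed connected smooth manifold of dimension $m\ge1$. For a continuous metric $g$, the Laplacian $\Delta_g$ is understood in the weak sense. Brownian motion $X^g$ is the Feller diffusion with generator $\frac12\Delta_g$ on the domain $\{f\in H^1\cap C(M):\Delta_gf\in C(M)\}$. It exists by De Giorgi--Nash--Moser theory, see \cite{saloff,stroock}.

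For a $C^1$ embedding $u:M\to\R^n$, let $g_u$ be the pullback of the Euclidean metric. Brownian motion on $\Sigma=u(M)$ is the process $u(X^{g_u})$. We write $T_x\subset\R^n$ for the tangent space at $x\in\Sigma$ and $\sigma$ for surface measure. By compactness there is $r_0>0$ with the following property: each $x\in\Sigma$ has a neighborhood in $\Sigma$ that contains $\Sigma\cap B(x,r_0)$ and is the graph of a map $F_x:\{z\in T_x:|z|<r_0\}\to T_x^\perp$.

\begin{definition}
The \emph{orthographic retraction} of $\Sigma$ is $\Ret_x(z):=x+z+F_x(z)$. It is the local inverse of the map $y\mapsto P_x(y-x)$.
\end{definition}

We fix a probability density $\phi$ on $\R^m$ that is bounded, compactly supported, radial, non-increasing in the radius, and has identity covariance. The uniform density on the ball of radius $\sqrt{m+2}$ is an example. Being radial, $\phi$ defines a density on every $T_x$. For small $\eps$ we obtain the Markov chain in Algorithm~\ref{alg:walk}.

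\begin{algorithm}
\caption{Extrinsic random walk}\label{alg:walk}
\begin{algorithmic}[1]
\State \textbf{Input:} Submanifold $\Sigma$; density $\phi$; stepsize $\eps$; starting point $X_0^\eps\in\Sigma$
\For{$i=0,1,2,\dots$}
\State Draw $\xi\in T_{X_i^\eps}$ with density $\phi$
\State $X^\eps_{i+1}:=\Ret_{X^\eps_i}(\eps\xi)$
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $X^\eps:=\big(X^\eps_{\lfloor t/\eps^2\rfloor}\big)_{t\ge0}$.
\begin{enumerate}
\item[(i)] Let $u$ be a $C^{1,\alpha}$ embedding with $\alpha>\frac14$. As $\eps\to0$, and from every starting point, $X^\eps$ converges in law in the Skorokhod space to Brownian motion on $\Sigma$.
\item[(ii)] For every smooth metric $g$ on $M$ and every $x_0\in M$, there is an isometric embedding $u$ of $(M,g)$ of class $C^{1,1/4}$ such that $X^\eps$, started at $u(x_0)$, does not converge in law to Brownian motion on $\Sigma$.
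\end{enumerate}
\end{theorem}

The two parts are proved in Sections~\ref{sec:conv} and~\ref{sec:drift}. The first gives the characterization of isometric embeddings.

\begin{corollary}\label{cor:iso}
Let $g$ be a continuous metric and $u$ a $C^{1,\alpha}$ embedding with $\alpha>\frac14$. Then $u$ is isometric if and only if $X^\eps$ converges in law to $u(X^g)$ from every starting point.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main}(i), it suffices to show that continuous metrics $g,h$ with the same heat semigroup $(S_t)$ are equal. Their normalized volume measures agree, because $S_tf$ tends in $L^2$ to the mean of $f$. Call this measure $\mu$. Evaluating $\lim_{t\to0}t^{-1}\int f(f-S_tf)\,d\mu$ gives
\[
\int|df|_g^2\,d\mu=\int|df|_h^2\,d\mu
\]
for all smooth $f$. For smooth $w,\ell$, add these identities for $f=w\cos\ell$ and $f=w\sin\ell$, and subtract the one for $f=w$. The result is $\int w^2(|d\ell|_g^2-|d\ell|_h^2)\,d\mu=0$. Hence $g=h$.
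\end{proof}

\begin{remark}
Part (i) assumes no regularity of $g_u$ beyond the $C^\alpha$ regularity that it inherits from $u$. Part (ii) shows that smoothness of $g_u$ does not lower the threshold.
\end{remark}

\subsection{Mollified embeddings}\label{ssec:moll}
Smoothing the embedding keeps the process reversible. The stability of divergence-form diffusions, see \cite{stroock}, can therefore replace the commutator estimate used in \cite{im}.

\begin{proposition}
Let smooth embeddings $u_j$ converge in $C^1$ to a $C^1$ embedding $u$, and let $x\in M$. The solutions of \eqref{eq:sde} on $u_j(M)$, started at $u_j(x)$, converge in law to Brownian motion on $\Sigma$. Consequently, $u$ is isometric for a continuous metric $g$ if and only if the limit has the law of $u(X^g)$ for every $x$.
\end{proposition}

\begin{proof}
Put $h_j=g_{u_j}$ and $h=g_u$, so that $h_j\to h$ uniformly. The solution on $u_j(M)$ has the law of $u_j(X^{h_j})$, see \cite[Section 3.2]{hsu}. Given $f$ in the domain of $\Delta_h$, set $w=f-\frac12\Delta_hf$ and $f_j=(1-\frac12\Delta_{h_j})^{-1}w$. The $f_j$ are bounded in $L^\infty$ and in $H^1$, and they are equicontinuous by the De Giorgi--Nash theorem. Every limit point solves the same weak equation as $f$. Thus $f_j\to f$ and $\Delta_{h_j}f_j=2(f_j-w)\to\Delta_hf$ uniformly. By \cite[Theorem 19.25]{kallenberg}, $X^{h_j}\to X^h$ in law. The last claim follows from the proof of Corollary~\ref{cor:iso}.
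\end{proof}

\subsection{Embeddings with a bent coordinate}\label{ssec:bent}
Both of our counterexamples come from one construction. Let $g$ be smooth and $x_0\in M$. Choose $\rho\in C^\infty(M)$ with $|\nabla\rho|=1$ on a neighborhood $\Omega$ of $x_0$, for instance by cutting off the distance from a nearby point. For small $c>0$, the tensor $g-c^2d\rho^2$ is a metric, and it has a smooth isometric embedding $\iota$ by Nash's theorem \cite{nash}. For every unit-speed plane curve $\gamma$ of class $C^{1,\alpha}$, the map
\begin{equation}\label{eq:bent}
u_\gamma:=(c\,\gamma\circ\rho,\ \iota)
\end{equation}
is then a $C^{1,\alpha}$ isometric embedding of $(M,g)$.

A function of a linear Brownian motion is a semimartingale only if it is a difference of convex functions \cite{cjps}. This already rules out \cite[Conjecture 5]{im} for the circle. The following argument covers every manifold.

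\begin{proposition}
There is an isometric embedding $u$ of $(M,g)$, of class $C^{1,\alpha}$ for all $\alpha<1$, such that $u(X^g)$ started at $u(x_0)$ is not a semimartingale.
\end{proposition}

\begin{proof}
The process $V=\rho(X^g)$ is a continuous semimartingale with $\langle V\rangle_1>0$ almost surely. Let $\mathcal F=\bigcap_{\alpha<1}C^{1,\alpha}(\rho(M))$, a Fr\'echet space. Suppose that $\varphi(V)$ is a semimartingale in the filtration of $X^g$ for every $\varphi\in\mathcal F$.

Semimartingales on $[0,1]$ form a complete metrizable vector space in \'Emery's topology \cite{emery}. Convergence $Y^j\to0$ in this topology implies uniform convergence in probability. It also implies $\int_0^1K^j\,dY^j\to0$ in probability for all predictable $|K^j|\le1$. By the closed graph theorem, $\varphi\mapsto\varphi(V)$ is continuous. The real and imaginary parts of $\varphi_j(s)=j^{-2}(\log j)e^{ijs}$ tend to $0$ in $\mathcal F$. But It\^o's formula gives
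\[
\operatorname{Re}\int_0^1e^{-ijV}\,d\varphi_j(V)=-\frac{\log j}{2}\langle V\rangle_1\longrightarrow-\infty\ ,
\]
a contradiction.

So $\varphi(V)$ is not a semimartingale for some $\varphi\in\mathcal F$, and we may scale to $|\varphi'|\le\frac12$. Take $\gamma=\big(\int\sqrt{1-\varphi'^2},\ \varphi\big)$ in \eqref{eq:bent}. Then $c\varphi(V)$ is a coordinate of $u_\gamma(X^g)$, and the latter generates the same filtration as $X^g$.
\end{proof}

\subsection{Stationary measures}
The walk is in general not reversible, and it need not preserve $\sigma$. The proof of Theorem~\ref{thm:main}(i) also bounds the resulting bias.

\begin{theorem}\label{thm:stat}
Let $u$ be a $C^{1,\alpha}$ embedding with $\frac14<\alpha\le\frac12$, and let $0<\beta<4\alpha-1$. Every stationary distribution of Algorithm~\ref{alg:walk} is within $C\eps^\beta$ of $\sigma/\sigma(\Sigma)$ in the $1$-Wasserstein distance, with $C$ independent of $\eps$.
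\end{theorem}

\section{Convergence}\label{sec:conv}

In this section we prove Theorem~\ref{thm:main}(i) and Theorem~\ref{thm:stat}. Decreasing $\alpha$ if necessary, we assume $\frac14<\alpha<\frac12$, so that $0<4\alpha-1<2\alpha$. We write $\Delta$ for the Laplacian of $\Sigma$, regard $\nabla f(x)\in T_x$ as a vector of $\R^n$, and denote the supremum norm by $\|\cdot\|$. Constants are independent of $\eps$ and of the points of $\Sigma$.

Radial functions $k$ on $\R^m$ are identified with their profiles, and $k_\eps(r):=\eps^{-m}k(r/\eps)$. On bounded Borel functions define
\begin{gather*}
U^\eps f(x)=\int_{T_x}f(\Ret_xz)\,\phi_\eps(|z|)\,dz\ ,\qquad L^\eps=\eps^{-2}(U^\eps-I)\ ,\\
A_kf(x)=\int_\Sigma k_\eps(|y-x|)f(y)\,d\sigma(y)\ .
\end{gather*}
If $\xi$ has density $\phi$, put
\[
\tau(r)=\frac{\mathbb P(|\xi|>r)}{|\mathbb S^{m-1}|\,r^{m-1}}\ ,\qquad\psi(r)=2\int_r^\infty\tau(s)\,ds\ .
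\]
Then $\psi\in W^{1,1}(\R^m)$ has compact support, and the divergence theorem gives
\begin{equation}\label{eq:psi}
\tfrac12\Delta_{\R^m}\psi=\phi-\delta_0\ .
\end{equation}
Testing \eqref{eq:psi} with $|z|^2$ shows that $\int\psi=1$. Both theorems follow from the next statement.

\begin{theorem}\label{thm:corr}
Let $0<\beta<4\alpha-1$. For every $f\in H^1(\Sigma)$ with bounded $\Delta f$, there are bounded Borel functions $f^\eps$ such that
\[
\|f^\eps-f\|+\big\|L^\eps f^\eps-\tfrac12A_\psi\Delta f\big\|\le C\eps^\beta\|\Delta f\|\ .
\]
\end{theorem}

The proof uses four lemmas. Lemma~\ref{lem:reg} doubles the H\"older exponent of $\nabla f$ in tangential directions, and Lemma~\ref{lem:avg} transfers convolution identities from $\R^m$ to $\Sigma$. Lemma~\ref{lem:anti} exhibits the antisymmetry of the error in the generator. Lemma~\ref{lem:inv} inverts $I-U^\eps$ at scale $\eps$.

We first collect some standard facts. Since $dF_x(0)=0$ and $dF_x$ is $\alpha$-H\"older uniformly in $x$,
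\begin{equation}\label{eq:flat}
|P_x-P_y|\le C|x-y|^\alpha\ ,\qquad|(I-P_x)(y-x)|\le C|x-y|^{1+\alpha}\ .
\end{equation}
By Pythagoras' theorem, on the ball of radius $t\le r_0$ in $T_x$,
\begin{equation}\label{eq:chart}
1\le\frac{|\Ret_xz-\Ret_xz'|}{|z-z'|}\le1+Ct^{2\alpha}\ ,\qquad1\le\frac{d\sigma}{dz}\le1+Ct^{2\alpha}\ .
\end{equation}
In charts, $\Delta$ is a divergence-form operator with $C^\alpha$ coefficients. The interior Schauder estimates \cite[Section 8.11]{gt} and $L^p$ estimates \cite[Chapter 7]{gm} therefore give
\begin{align}
\|f\|_{C^{1,\alpha}}&\le C\|\Delta f\|&&\text{if }\textstyle\int f\,d\sigma=0\ ,\label{eq:schauder}\\
\|(1-\tfrac12\Delta)^{-1}H\|_{W^{1,p}}&\le C_p\|H\|_{W^{-1,p}}&&\text{for }2\le p<\infty\ .\label{eq:lp}
\end{align}

\begin{lemma}\label{lem:reg}
If $\Delta f$ is bounded, then $|P_x\nabla f(y)-\nabla f(x)|\le C|x-y|^{2\alpha}\|\Delta f\|$.
\end{lemma}

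\begin{proof}
Assume that $\|\Delta f\|\le1$ and that $f$ has mean zero. Let $\tilde f=f\circ\Ret_x$, and let $h=I+dF_x^*\,dF_x$ be the metric in this chart. Then
\[
\Delta_{\R^m}\tilde f=\sqrt{\det h}\,(\Delta f)\circ\Ret_x+\Div Y\ ,\qquad Y:=\big(I-\sqrt{\det h}\;h^{-1}\big)\nabla\tilde f\ .
\]
The matrix $h-I$ is quadratic in $dF_x$. Together with \eqref{eq:schauder}, this gives $\sup|Y|+r^\alpha[Y]_\alpha\le Cr^{2\alpha}$ on every ball $B_r\subset T_x$ centered at $0$ with $r\le r_0$.

Use a dyadic partition of unity to write $Y=\sum_rY_r$ on $B_{r_0/2}$, where $r=2^{-j}r_0$, and $Y_r$ is supported in $\{r/4\le|z|\le r\}$ and obeys the same bound. Let $w_r$ be the divergence of the Newtonian potential of $Y_r$, so that $\Delta_{\R^m}w_r=\Div Y_r$. The Schauder estimate for this potential and scaling give $r^{-1}|w_r|+|\nabla w_r|\le Cr^{2\alpha}$ on $\R^m$. Since $w_r$ is harmonic in $B_{r/4}$ and $0<2\alpha<1$,
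\[
\sum_r|\nabla w_r(z)-\nabla w_r(0)|\le C\sum_rr^{2\alpha}\min(1,|z|/r)\le C|z|^{2\alpha}\ .
\]
The function $\tilde f-\sum_rw_r$ is bounded and has bounded Laplacian on $B_{r_0/2}$. It is therefore bounded in $C^{1,2\alpha}(B_{r_0/4})$. Hence $|\nabla\tilde f(z)-\nabla\tilde f(0)|\le C|z|^{2\alpha}$ on $B_{r_0/4}$.

Finally, for $y=\Ret_xz$,
\[
\nabla\tilde f(z)=P_x\nabla f(y)+dF_x(z)^*(I-P_x)\nabla f(y)\ ,
\]
and the last term is $\Oh(|z|^{2\alpha})$ by \eqref{eq:flat}. For $|x-y|\ge r_0/4$ the claim follows from \eqref{eq:schauder}.
\end{proof}

Let $\mathcal K$ be the linear span of the radial functions $k\ge0$ whose profile on $(0,\infty)$ is non-increasing and right-continuous and for which $\int(1+|z|)k\,dz<\infty$. Such a function is a mixture $\int\mathbf 1_{B_a}\,d\nu(a)$ of indicators of balls, with $\int a^m(1+a)\,d\nu<\infty$. It follows that $\mathcal K$ is closed under convolution. It contains $\tau$, $\psi$, the right-continuous version of $\phi$, and all radial $C^1$ functions that decay rapidly together with their gradients. Below, error terms for operators refer to the operator norm on bounded functions.

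\begin{lemma}\label{lem:avg}
Let $k,l\in\mathcal K$.
\begin{enumerate}
\item[(a)] $A_k=\Oh(1)$ and $A_k1=\int k+\Oh(\eps^{2\alpha})$.
\item[(b)] $A_kA_l=A_{k*l}+\Oh(\eps^{2\alpha})$.
\item[(c)] Suppose that $k$ has compact support, and write $y=\Ret_xz$. The measures $k_\eps(|y-x|)\,d\sigma(y)$, $k_\eps(|z|)\,d\sigma(y)$ and $k_\eps(|z|)\,dz$ differ by $\Oh(\eps^{2\alpha})$ in total variation. In particular, $U^\eps=A_\phi+\Oh(\eps^{2\alpha})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following observation. If $0\le k'\le(1+\delta)k$ and $\int k'\ge(1-\delta)\int k$, then $\|k-k'\|_{L^1}\le3\delta\int k$.

For (b), first let $k=\mathbf 1_{B_a}$ and $l=\mathbf 1_{B_b}$, and put $t=\eps(a+b)$. Suppose that $t<r_0$. Write the measures $f\mapsto A_kA_lf(x)$ and $f\mapsto A_{k*l}f(x)$ in the chart $\Ret_x$. By \eqref{eq:chart} and the monotonicity of the profiles, both have density at most $(1+Ct^{2\alpha})(k*l)_\eps$ and mass at least $(1-Ct^{2\alpha})\int k*l$. They therefore differ by at most $Ct^{2\alpha}a^mb^m$. For $t\ge r_0$ the same bound holds trivially, because $\sigma(B(x,r))\le Cr^m$ for all $r$. Since $t^{2\alpha}\le\eps^{2\alpha}(1+a)(1+b)$, integration over $a$ and $b$ and linearity prove (b).

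The same comparison for a single ball gives the error $C(\eps a)^{2\alpha}a^m$ in (a) and (c), and again we integrate over $a$.
\end{proof}

\begin{lemma}\label{lem:anti}
Let $\Delta f$ be bounded. There is a function $s_f$, defined for nearby distinct points of $\Sigma$, such that
\begin{equation}\label{eq:s}
|s_f(x,y)|\le C|x-y|^{2\alpha}\|\nabla f\|\ ,\qquad|s_f(x,y)+s_f(y,x)|\le C|x-y|^{4\alpha}\|\Delta f\|\ ,
\end{equation}
and such that $G_f(x):=\eps^{-1}\int\tau_\eps(|x-y|)\,s_f(x,y)\,d\sigma(y)$ satisfies
\begin{equation}\label{eq:consistency}
L^\eps f=\tfrac12A_\psi\Delta f+G_f+\Oh\big(\eps^{2\alpha}\|\Delta f\|+\eps^{4\alpha-1}\|\nabla f\|\big)\ .
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\Ret_xz$, $r=|x-y|$ and $\hat z=z/|z|$. Take the polar decomposition $P_y|_{T_x}=\Pi D$, where $\Pi:T_x\to T_y$ is an isometry and $D$ is symmetric and positive on $T_x$. Since $D^2=I-P_x(I-P_y)P_x$ on $T_x$, we have $D=I+\Oh(r^{2\alpha})$ by \eqref{eq:flat}. Taking adjoints gives $P_x|_{T_y}=D\Pi^{-1}$. Hence the differential of $\Ret_x$ at $z$ is $\Pi D^{-1}$, and $dz=\det D\,d\sigma(y)$.

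We have $\nabla\psi_\eps=-2\eps^{-1}\tau_\eps\hat z$. By \eqref{eq:psi} and integration by parts in $T_x$,
\[
L^\eps f(x)=\frac1\eps\int\tau_\eps(|z|)\,\langle\Pi D^{-1}\hat z,\nabla f(y)\rangle\det D\,d\sigma(y)\ .
\]
Now integrate by parts on $\Sigma$ instead. The $W^{1,1}$ function $y\mapsto\psi_\eps(|z|)$ is an admissible test function, because $\nabla f$ and $\Delta f$ are bounded. Its gradient is $P_y\nabla\psi_\eps$, so
\[
\frac12\int\psi_\eps(|z|)\,\Delta f(y)\,d\sigma(y)=\frac1\eps\int\tau_\eps(|z|)\,\langle\Pi D\hat z,\nabla f(y)\rangle\,d\sigma(y)\ .
\]
Define
\[
s_f(x,y):=\langle E\hat z,\Pi^{-1}\nabla f(y)\rangle\ ,\qquad E:=(\det D)D^{-1}-D=\Oh(r^{2\alpha})\ .
\]
The first bound in \eqref{eq:s} is clear. Subtract the two identities, and use Lemma~\ref{lem:avg}(c) to replace $|z|$ by $|x-y|$ in $\psi_\eps$ and $\tau_\eps$. This gives \eqref{eq:consistency}.

Interchanging $x$ and $y$ replaces $\Pi$, $D$, $E$ and $z$ by $\Pi^{-1}$, $\Pi D\Pi^{-1}$, $\Pi E\Pi^{-1}$ and $z'=P_y(x-y)$. Thus
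\[
s_f(y,x)=\langle E\,\Pi^{-1}\hat z',\nabla f(x)\rangle\ .
\]
By \eqref{eq:flat}, $P_xz'=-z-P_x(I-P_y)(x-y)=-z+\Oh(r^{1+2\alpha})$. Since $\Pi^{-1}=D^{-1}P_x|_{T_y}$, it follows that $\Pi^{-1}\hat z'=-\hat z+\Oh(r^{2\alpha})$. Likewise, Lemma~\ref{lem:reg} gives $\Pi^{-1}\nabla f(y)=\nabla f(x)+\Oh(r^{2\alpha}\|\Delta f\|)$. So both $s_f(x,y)$ and $-s_f(y,x)$ equal $\langle E\hat z,\nabla f(x)\rangle+\Oh(r^{4\alpha}\|\Delta f\|)$.
\end{proof}

\begin{lemma}\label{lem:inv}
There are $\kappa\in\mathcal K$ and a radial Schwartz function $\eta$ with $\int\eta=1$ such that
\[
(I-U^\eps)(I+A_\kappa)+A_\psi A_\eta=I+\Oh(\eps^{2\alpha})\ .
\]
\end{lemma}

\begin{proof}
The Fourier transform $\widehat\psi$ is smooth and $\widehat\psi(0)=1$. Let $\zeta$ be a smooth radial function that equals $1$ near $0$ and has compact support in $\{\widehat\psi>0\}$. With $N=m+2$, define
\[
\widehat\eta=\frac{\zeta}{\widehat\psi}\ ,\qquad\widehat\kappa_0=\frac{(1-\zeta)\widehat\phi^{\,N}}{1-\widehat\phi}-\zeta\sum_{j=0}^{N-1}\widehat\phi^{\,j}\ ,\qquad\kappa=\kappa_0+\sum_{j=1}^{N-1}\phi^{*j}\ .
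\]
Since $\phi$ is a probability density, $1-\widehat\phi$ is bounded below on the support of $1-\zeta$. Since $\phi$ has bounded variation and compact support, $\widehat\phi(\lambda)$ and all its derivatives are $\Oh(|\lambda|^{-1})$. Hence $\widehat\kappa_0$ is smooth, and it and all its derivatives are $\Oh(|\lambda|^{-m-2})$. So $\kappa_0$ and $\nabla\kappa_0$ are continuous and decay rapidly, and $\kappa\in\mathcal K$.

By construction, $(1-\widehat\phi)(1+\widehat\kappa)=1-\zeta$ and $\widehat\psi\,\widehat\eta=\zeta$. Therefore $\kappa-\phi-\phi*\kappa+\psi*\eta=0$, and Lemma~\ref{lem:avg} gives the claim.
\end{proof}

We can now construct the perturbed test function.

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Assume that $\|\Delta f\|\le1$, and put $G=G_f$. By \eqref{eq:schauder} and \eqref{eq:s}, $\|G\|\le C\eps^{2\alpha-1}$. Consider the antisymmetric kernel
\[
Q(x,y)=\tau_\eps(|x-y|)\,\frac{s_f(x,y)-s_f(y,x)}{2\eps}+\eta_\eps(|x-y|)\big(G(y)-G(x)\big)\ ,
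\]
and let $H(x)=\int Q(x,y)\,d\sigma(y)$. By \eqref{eq:s}, the first summand integrates to $G+\Oh(\eps^{4\alpha-1})$. By Lemma~\ref{lem:avg}(a), the second integrates to $A_\eta G-G+\Oh(\eps^{4\alpha-1})$. Thus
\begin{equation}\label{eq:H}
H=A_\eta G+\Oh(\eps^{4\alpha-1})\ ,\qquad\|H\|\le C\eps^{2\alpha-1}\ .
\end{equation}

We have $|Q(x,y)|\le C\eps^{2\alpha-1}k_\eps(|x-y|)$ with $k(r)=r^{1-m}(1+r)^{-3}$, and $\int(1+|z|)k\,dz<\infty$. For $w\in C^1(\Sigma)$, antisymmetry yields
\[
\Big|\int Hw\,d\sigma\Big|\le\frac12\iint|Q(x,y)|\,|w(x)-w(y)|\,d\sigma\,d\sigma\le C\eps^{2\alpha}\|w\|_{W^{1,1}}\ .
\]
For the last inequality, cover the nearby pairs $(x,y)$ by finitely many convex charts and use $\int|w(z+z')-w(z)|\,dz\le|z'|\,\|\nabla w\|_{L^1}$ in each. On the remaining pairs, $k_\eps\le C\eps^2$. Consequently, $\|H\|_{W^{-1,p}}\le C_p\eps^{2\alpha}$ for all $2\le p<\infty$.

Fix $p>m+1$ with $4\alpha-1-m/(\alpha p)\ge\beta$, and let $\chi=(1-\frac12\Delta)^{-1}H$. By \eqref{eq:lp} and Sobolev embedding,
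\[
\|\chi\|+\|\nabla\chi\|_{L^p}\le C\eps^{2\alpha}\ .
\]
Since $\Delta\chi=2(\chi-H)$, \eqref{eq:H} and \eqref{eq:schauder} give $\|\Delta\chi\|+[\nabla\chi]_\alpha\le C\eps^{2\alpha-1}$. Averaging $\nabla\chi$ over balls of radius $r=\eps^{1/\alpha}$, we get
\[
\|\nabla\chi\|\le C\big(r^\alpha[\nabla\chi]_\alpha+r^{-m/p}\|\nabla\chi\|_{L^p}\big)\le C\eps^{2\alpha-m/(\alpha p)}\ .
\]
In particular, $\|G_\chi\|\le C\eps^{2\alpha-1}\|\nabla\chi\|\le C\eps^\beta$.

Define
\[
f^\eps:=f+\eps^2(I+A_\kappa)G+\chi\ .
\]
Then $\|f^\eps-f\|\le C\eps^{2\alpha}$. Apply \eqref{eq:consistency} to $f$, Lemma~\ref{lem:inv} to $G$, and \eqref{eq:consistency} and \eqref{eq:H} to $\chi$:
\begin{align*}
L^\eps f&=\tfrac12A_\psi\Delta f+G+\Oh(\eps^{4\alpha-1})\ ,\\
L^\eps\big(\eps^2(I+A_\kappa)G\big)&=-G+A_\psi A_\eta G+\Oh(\eps^{4\alpha-1})\ ,\\
L^\eps\chi&=A_\psi(\chi-H)+\Oh(\eps^\beta)=-A_\psi A_\eta G+\Oh(\eps^\beta)\ .
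\end{align*}
The sum of the three lines is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We use the following criterion \cite[Theorems 1.6.5 and 4.2.12]{ek}. Let $L$ generate a Feller process on a compact metric space. Suppose that for each $f$ in its domain there are bounded Borel functions $f^\eps$ with $f^\eps\to f$ and $L^\eps f^\eps\to Lf$ uniformly. Then the chains with transition operators $I+\eps^2L^\eps$ and time step $\eps^2$ converge in law to this process in the Skorokhod space, provided that their initial laws converge.

If $\Delta f$ is continuous, then $A_\psi\Delta f\to\Delta f$ uniformly, by Lemma~\ref{lem:avg}(a) and $\int\psi=1$. So Theorem~\ref{thm:corr} verifies the criterion for $L=\frac12\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Let $\mu^\eps$ be stationary, and let $w$ be $1$-Lipschitz with $\int w\,d\sigma=0$. Solve $\frac12\Delta f=w$. Since $A_\psi w=w+\Oh(\eps^{2\alpha})$, Theorem~\ref{thm:corr} gives
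\[
0=\int L^\eps f^\eps\,d\mu^\eps=\int w\,d\mu^\eps+\Oh(\eps^\beta)\ ,
\]
uniformly in $w$. Kantorovich duality completes the proof.
\end{proof}

\section{Drift at the critical exponent}\label{sec:drift}

It remains to prove Theorem~\ref{thm:main}(ii). We use the embedding \eqref{eq:bent} with a curve that carries asymmetric corrugations on widely separated scales. We first compute the drift caused by a single corrugation.

For a parameter $\omega>0$, let
\[
\vartheta(r)=\sin\omega r-\tfrac13\cos3\omega r\ ,\qquad\Theta(r,t)=\vartheta(r+t)-\vartheta(r)\ .
\]
With $c$ as in \eqref{eq:bent}, put
\[
a(r,t)=\frac12\int_0^t\Theta(r,s)^2\,ds\ ,\qquad\tilde a(r,t)=\frac1{24c^2}\int_0^t\Theta(r,s)^4\,ds\ .
\]
Write $\langle\cdot\rangle$ for the mean over a period in $r$. Since $\Theta(r,-s)=-\Theta(r-s,s)$, the means $\langle a\rangle$ and $\langle\tilde a\rangle$ are odd in $t$.

Let $\xi_1$ be a coordinate of a vector with density $\phi$. It is symmetric and bounded, and its moments $\mu_k=\E\xi_1^k$ satisfy $\mu_2=1$. Let $Kw(r)=\E w(r+\xi_1)$. As $\xi_1$ has a density, $I-K$ is invertible on trigonometric polynomials of mean zero. We may therefore define
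\begin{equation}\label{eq:cell}
\begin{aligned}
d_1(r)&=\E\,a(r,\xi_1)\ ,&\chi_1&=(I-K)^{-1}d_1\ ,\\
d_2(r)&=\E\big[(a\,\partial_ta-\tilde a)(r,\xi_1)+a(r,\xi_1)\chi_1'(r+\xi_1)\big]\ ,\quad&\chi_2&=(I-K)^{-1}(d_2-v)\ ,
\end{aligned}
\end{equation}
where $v:=\langle d_2\rangle$.

\begin{lemma}\label{lem:v}
As $\omega\to0$,
\[
v=\Big(\frac{\mu_4\mu_6}{4320}-\frac{\mu_8}{960}\Big)\omega^7+\Oh(\omega^8)\ .
\]
In particular, $v<0$ for small $\omega$.
\end{lemma}

\begin{proof}
The term $\tilde a$ does not contribute to the mean. With $d_*(r)=\E\,a(r-\xi_1,\xi_1)$, we get
\begin{equation}\label{eq:v}
v=\tfrac12\,\E\big[\partial_t\langle a^2\rangle(\xi_1)\big]+\langle d_*\chi_1'\rangle\ .
\end{equation}
All functions of $r$ below are trigonometric polynomials in $\omega r$ of bounded degree. So a derivative gains a factor $\omega$, and an antiderivative of a mean-zero function loses one. Put $p=(\vartheta')^2=\Oh(\omega^2)$ and $q=(\vartheta'')^2=\Oh(\omega^4)$. Taylor expansion gives
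\begin{equation}\label{eq:taylor}
a=\frac p6\,t^3+\frac{p'}{16}\,t^4+\Big(\frac{p''}{60}-\frac q{120}\Big)t^5+\frac{p'''-q'}{288}\,t^6+\Oh(\omega^6)\ ,
\end{equation}
uniformly for bounded $t$, and the expansion may be differentiated in $t$. Note that $\langle p^{(i)}p^{(j)}\rangle=0$ when $i+j$ is odd. Set $J:=\langle pq'\rangle=-\langle p'q\rangle$.

By \eqref{eq:taylor}, the part of $\langle a^2\rangle$ that is odd in $t$ equals
\[
2\Big(-\frac1{6\cdot288}+\frac1{16\cdot120}\Big)Jt^9+\Oh(\omega^8)=-\frac{Jt^9}{8640}+\Oh(\omega^8)\ .
\]
The first term of \eqref{eq:v} is therefore $-\mu_8J/1920+\Oh(\omega^8)$.

Next, \eqref{eq:taylor} gives $d_1=\frac{\mu_4}{16}p'+\frac{\mu_6}{288}(p'''-q')+\Oh(\omega^6)$. On our polynomials, $I-K=-\frac12\partial_r^2-\frac{\mu_4}{24}\partial_r^4+\Oh(\omega^6)$. Hence $\chi_1''=-2d_1+\frac{\mu_4}6d_1''+\Oh(\omega^7)$. Integrate this once, and also expand \eqref{eq:taylor} at $r-t$. With constants $c_0=\Oh(\omega^2)$ and $c_1,c_2=\Oh(1)$, we obtain
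\begin{align*}
\chi_1'&=c_0-\frac{\mu_4}8\,p+\frac{\mu_6}{144}\,q+c_1p''+\Oh(\omega^5)\ ,\\
d_*&=\Big(\frac1{16}-\frac16\Big)\mu_4\,p'+\Big(\frac1{120}-\frac1{288}\Big)\mu_6\,q'+c_2p'''+\Oh(\omega^6)\ .
\end{align*}
It follows that
\[
\langle d_*\chi_1'\rangle=\Big(\frac5{48\cdot144}-\frac7{1440\cdot8}\Big)\mu_4\mu_6J+\Oh(\omega^8)=\frac{\mu_4\mu_6J}{8640}+\Oh(\omega^8)\ .
\]

Finally,
\begin{align*}
J=-2\langle\vartheta'(\vartheta'')^3\rangle&=-\frac{2\omega^7}{2\pi}\int_0^{2\pi}(\cos s+\sin3s)(3\cos3s-\sin s)^3\,ds\\
&=-2\omega^7\Big(-\frac98+\frac18\Big)=2\omega^7\ .
\end{align*}
This proves the expansion. H\"older's inequality gives $\mu_4\mu_6\le\mu_2\mu_8=\mu_8$, so the leading coefficient is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix $\omega$ with $v\neq0$. Let $\eps_j=2^{-4^j}$, and define
\[
\theta(s)=\sum_{j\ge1}\eps_j^{1/4}\vartheta(s/\eps_j)\ ,\qquad\gamma'=(\cos\theta,\sin\theta)\ .
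\]
Since $\sum_j\eps_j^{1/4}\min(1,|s|/\eps_j)\le C|s|^{1/4}$, the map $u=u_\gamma$ from \eqref{eq:bent} is an isometric embedding of class $C^{1,1/4}$. We identify $\Sigma$ with $M$ through $u$ and let $\eps=\eps_j\to0$.

For bounded $t$, the terms of $\theta$ with index below $j$ vary by $\Oh(\eps\,\eps_{j-1}^{-3/4})=\Oh(\eps^{13/16})$ over a distance $\eps t$. The terms with index above $j$ sum to $\Oh(\eps)$. Thus, uniformly in $r$,
\begin{equation}\label{eq:angle}
\theta(\eps r+\eps t)-\theta(\eps r)=\eps^{1/4}\Theta(r,t)+\Oh(\eps^{13/16})\ .
\end{equation}

Consider a step from $x\in\Omega$ to $y=\operatorname{Exp}_x(\eps w)$. The vector $w$ is bounded and satisfies $du_x^*(u(y)-u(x))=\eps\xi$. Let $\bar u=(c\rho,\iota)$, which is a smooth isometric embedding of $(M,g)$. By \eqref{eq:bent},
\[
\eps\xi=d\bar u_x^*\big(\bar u(y)-\bar u(x)\big)-c^2\,\nabla\rho(x)\int_{\rho(x)}^{\rho(y)}\Big[1-\cos\big(\theta(s)-\theta(\rho(x))\big)\Big]\,ds\ .
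\]
The first term on the right is $\eps w+\Oh(\eps^3)$, because geodesics of $\bar u(M)$ have normal acceleration.

Put $r=\rho(x)/\eps$ and $b=c^2\eps^{1/2}$, and let $w_1,\xi_1$ be the components of $w,\xi$ along the unit vector $\nabla\rho(x)$. Then $\rho(y)/\eps=r+w_1+\Oh(\eps)$, and \eqref{eq:angle} gives
\[
\xi=w-(ba-b^2\tilde a)(r,w_1)\,\nabla\rho(x)+\Oh(\eps^{17/16})\ .
\]
In particular, $w_1=\xi_1+b\,a(r,\xi_1)+\Oh(\eps)$. Substituting this back, we find
\begin{equation}\label{eq:step}
\begin{aligned}
w&=\xi+\big(ba+b^2(a\,\partial_ta-\tilde a)\big)(r,\xi_1)\,\nabla\rho(x)+o(\eps)\ ,\\
\rho(y)/\eps&=r+\xi_1+b\,a(r,\xi_1)+\Oh(\eps)\ .
\end{aligned}
\end{equation}

Choose $f\in C_c^\infty(\Omega)$ with $f=\rho$ near $x_0$. Let $f_1=g(\nabla f,\nabla\rho)$ and
\[
f^\eps:=f+\eps f_1\cdot(b\chi_1+b^2\chi_2)(\rho/\eps)\ .
\]
Then $f^\eps\to f$ uniformly. Replacing $f_1(y)$ by $f_1(x)$ in $f^\eps(y)$ costs $\Oh(\eps^2b)$. So Taylor expansion, \eqref{eq:step} and \eqref{eq:cell} give
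\begin{align*}
\E f^\eps(y)-f^\eps(x)&=\frac{\eps^2}2\Delta_gf(x)+\eps bf_1(x)\,\big(d_1-(I-K)\chi_1\big)(r)\\
&\qquad+\eps b^2f_1(x)\,\big(d_2-(I-K)\chi_2\big)(r)+o(\eps^2)\\
&=\eps^2\big(\tfrac12\Delta_gf+c^4vf_1\big)(x)+o(\eps^2)\ .
\end{align*}
The error is uniform in $x\in\Omega$. For $x\notin\Omega$ and small $\eps$, the left-hand side and the main term both vanish. Hence $L^\eps f^\eps\to\frac12\Delta_gf+c^4vf_1$ uniformly on $M$.

Suppose that the walks started at $x_0$ converged in law to $X^g$. Passing to the limit in the identity $\E f^\eps(X^\eps_N)-f^\eps(x_0)=\eps^2\sum_{i<N}\E L^\eps f^\eps(X_i^\eps)$ with $N=\lfloor t/\eps^2\rfloor$, we would get
\[
\E f(X^g_t)-f(x_0)=\E\int_0^t\big(\tfrac12\Delta_gf+c^4vf_1\big)(X^g_s)\,ds\ .
\]
Dynkin's formula and $v\ne0$ then force $\E\int_0^tf_1(X_s^g)\,ds=0$ for all $t$. This contradicts $f_1(x_0)=1$.
\end{proof}

\subsection*{Other projections and step distributions}
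Two features of Algorithm~\ref{alg:walk} are used in an essential way. Lemma~\ref{lem:inv} needs a density for the steps, so it does not apply to steps of fixed length. Lemma~\ref{lem:anti} needs the retraction to invert a linear projection, so it does not apply to the nearest-point map, which on a $C^{1,\alpha}$ submanifold may be multivalued arbitrarily close to $\Sigma$. We do not determine the critical exponents of these variants. Moreover, the embeddings in Theorem~\ref{thm:main}(ii) have the high codimension that comes with Nash's theorem. It would be interesting to know whether the drift also appears on Nash--Kuiper embeddings of surfaces in $\R^3$.

\begin{thebibliography}{99}

\bibitem{am} P.-A. Absil and J. Malick, \emph{Projection-like retractions on matrix manifolds}, SIAM J. Optim. 22 (2012).

\bibitem{buttiker} M. B\"uttiker, \emph{Transport as a consequence of state-dependent diffusion}, Z. Phys. B 68 (1987).

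\bibitem{chi} W. Cao, J. Hirsch and D. Inauen, \emph{A Nash--Kuiper theorem for isometric immersions beyond Borisov's exponent}, preprint, 2025.

\bibitem{clv} G. Ciccotti, T. Leli\`evre and E. Vanden-Eijnden, \emph{Projection of diffusions on submanifolds: application to mean force computation}, Comm. Pure Appl. Math. 61 (2008).

\bibitem{cjps} E. \c{C}inlar, J. Jacod, P. Protter and M. J. Sharpe, \emph{Semimartingales and Markov processes}, Z. Wahrsch. Verw. Gebiete 54 (1980).

\bibitem{cds} S. Conti, C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{$h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings}, arXiv:0905.0370.

\bibitem{di} C. De Lellis and D. Inauen, \emph{$C^{1,\alpha}$ isometric embeddings of polar caps}, arXiv:1809.04161.

\bibitem{emery} M. \'Emery, \emph{Une topologie sur l'espace des semimartingales}, S\'eminaire de Probabilit\'es XIII, Lecture Notes in Math. 721, Springer, 1979.

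\bibitem{ek} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{fir} F. Flandoli, E. Issoglio and F. Russo, \emph{Multidimensional stochastic differential equations with distributional drift}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{gm} M. Giaquinta and L. Martinazzi, \emph{An Introduction to the Regularity Theory for Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed., Edizioni della Normale, 2012.

\bibitem{gt} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{hsu} E. P. Hsu, \emph{Stochastic Analysis on Manifolds}, American Mathematical Society, 2002.

\bibitem{im} D. Inauen and G. Menon, \emph{Stochastic Nash evolution}, arXiv:2312.06541.

\bibitem{jorgensen} E. J{\o}rgensen, \emph{The central limit problem for geodesic random walks}, Z. Wahrsch. Verw. Gebiete 32 (1975).

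\bibitem{kallenberg} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{nash} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. 63 (1956).

\bibitem{psv} G. C. Papanicolaou, D. W. Stroock and S. R. S. Varadhan, \emph{Martingale approach to some limit theorems}, Papers from the Duke Turbulence Conference, Duke University, 1977.

\bibitem{saloff} L. Saloff-Coste, \emph{Uniformly elliptic operators on Riemannian manifolds}, J. Differential Geom. 36 (1992).

\bibitem{shsw} S. Schwarz, M. Herrmann, A. Sturm and M. Wardetzky, \emph{Efficient random walks on Riemannian manifolds}, arXiv:2202.00959.

\bibitem{stroock} D. W. Stroock, \emph{Diffusion semigroups corresponding to uniformly elliptic divergence form operators}, S\'eminaire de Probabilit\'es XXII, Lecture Notes in Math. 1321, Springer, 1988.

\bibitem{zhg} E. Zappa, M. Holmes-Cerfon and J. Goodman, \emph{Monte Carlo on manifolds: sampling densities and integrating functions}, Comm. Pure Appl. Math. 71 (2018).

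\end{thebibliography}

\end{document}
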